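\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\title{Labels for Semialgebraic Graphs below the Range-Searching Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adjacency labeling gives each vertex of a graph a bit string, so that any two strings tell whether their vertices are adjacent. For geometric graphs, coordinates make poor labels, since they may need exponentially many bits. The best known labels for semialgebraic graphs of dimension $d$ come from range searching and have $O(n^{(d-1)/(d+1)+\varepsilon})$ bits. In the plane this exponent is $1/3$, and neither biclique covers nor arguments valid for pseudo-segments can lower it. We show that the range-searching exponent is not optimal in any dimension $d\ge2$: labels of $O(n^{\theta_d+\varepsilon})$ bits suffice, where $\theta_d=(d^2-1)/(2d^2+2d-1)$. The exponent drops from $1/3$ to $3/11$ for unit disk graphs, segment intersection graphs and matrices of sign-rank three, and from $1/2$ to $8/23$ for disk graphs. It stays below $1/2$ in every dimension. We start from the subquadratic encoding of order types by Cardinal, Chan, Iacono, Langerman and Ooms, and add a method for rebuilding a configuration from a small sample of its points.
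\end{abstract}

\section{Introduction}

Writing about graphs defined by polynomial inequalities, Alon~\cite{Al24} pointed out:
\begin{quotation}
``there are quite a few families of this type for which the existence of economic implicit representations is not known. Simple examples include intersection graphs of segments or discs in the plane''.
\end{quotation}

An \emph{implicit representation}, or \emph{adjacency labeling}, assigns a bit string to every vertex. A decoder, which knows the family and the number $n$ of vertices but not the graph, must tell from two strings whether the two vertices are adjacent. The length of the strings matters for two reasons. It measures how well the description of a geometric configuration can be distributed among its members. It also equals, up to an additive constant, the logarithm of the order of the smallest graph that contains every $n$-vertex member of the family as an induced subgraph~\cite{KNR92}. As in~\cite{Al24,HH22}, the running time of the decoder is not restricted.

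We call a family of graphs \emph{semialgebraic of dimension $d$} if there are constants $s$ and $\Delta$ such that each of its graphs can be described as follows. There are polynomials $P_1,\dots,P_s$ of degree at most $\Delta$ on $\R^d\times\R^d$, and each vertex $u$ has points $x^i(u),y^i(u)\in\R^d$ for $1\le i\le s$. Whether distinct vertices $u$ and $v$ are adjacent is a function of
\[
\sgn P_1(x^1(u),y^1(v)),\ \dots,\ \sgn P_s(x^s(u),y^s(v)).
\]
Unit disk graphs and segment intersection graphs have dimension two, and disk graphs have dimension three.

By Warren's theorem~\cite{Wa68}, such a family has only $2^{O(n\log n)}$ graphs on $n$ vertices, so counting does not rule out very short labels. A small count does not supply them either. Hatami and Hatami~\cite{HH22} found, for each $\delta>0$, a hereditary family with the same growth that needs $\Omega(n^{1/2-\delta})$ bits per vertex. Writing down coordinates also fails: integer realizations of disk and segment graphs may need exponentially many bits~\cite{MM13}.

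The known upper bounds come from geometric divide and conquer. Fitch~\cite{Fi18} obtained an exponent below one for every semialgebraic family. Alon's method~\cite{Al24}, based on spanning paths of low crossing number, gives $O(n^{1-1/d}\log n)$ bits. The best bound we know of is $O(n^{(d-1)/(d+1)+\varepsilon})$, due to Cardinal and Sharir~\cite{CS26}. They use polynomial partitioning to decompose the graph into bicliques (see also Do~\cite{Do17}), and each vertex lists the bicliques that contain it. We call $(d-1)/(d+1)$ the \emph{range-searching exponent}, since it also governs the cost per query of the standard algorithms for $n$ range queries on $n$ points.

In the plane, two obstacles stand at this exponent. First, take $n$ points and $n$ lines with $\Omega(n^{4/3})$ incidences, and turn them into short and long segments. The incidence graph contains no $K_{2,2}$, so in any biclique cover of the intersection graph some segment lies in $\Omega(n^{1/3})$ bicliques. Second, Fox, Pach and Suk~\cite{FPS24} constructed $2^{\Omega(n^{4/3})}$ intersection graphs of $n$ $x$-monotone \emph{pseudo-segments}, that is, curves that pairwise meet at most once. That family needs labels of $\Omega(n^{1/3})$ bits, whatever the method. This leaves the question of whether the range-searching exponent is the true one for semialgebraic graphs.

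\subsection*{Our Results}

We answer this question in the negative for every $d\ge2$. Semialgebraic graphs of dimension $d$ have labels of $O(n^{\theta_d+\varepsilon})$ bits for every $\varepsilon>0$, where
\[
\theta_d=\frac{d^2-1}{2d^2+2d-1}<\min\left\{\frac{d-1}{d+1},\ \frac12\right\}.
\]
The exponents compare as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
Examples & $d$ & \cite{Al24} & \cite{CS26} & Here\\
\hline
unit disks, segments, sign-rank $3$ & $2$ & $1/2$ & $1/3$ & $3/11$\\
disks, unit balls in $\R^3$, sign-rank $4$ & $3$ & $2/3$ & $1/2$ & $8/23$\\
balls in $\R^3$ & $4$ & $3/4$ & $3/5$ & $5/13$\\
limit for large $d$ & & $1$ & $1$ & $1/2$\\
\hline
\end{tabular}
\end{center}
In particular, segments have polynomially shorter labels than pseudo-segments. We do not determine the optimal label length, and we prove no lower bound. Our decoder uses very large tables, so the scheme of~\cite{CS26} remains preferable when decoding time matters.

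The key idea comes from the encoding of order types by Cardinal, Chan, Iacono, Langerman and Ooms~\cite{CCILO18}. They answer most queries inside a hierarchical decomposition. They describe each remaining leaf by a pointer into the list of all realizable configurations, and this pointer is short because polynomials have few sign patterns. Their leaves have sublogarithmic size, and they save a nearly logarithmic factor. In Section~\ref{sec:basic} we adapt the idea to labels, with leaves of polynomial size. This already improves on~\cite{CS26} for $d\ge3$. In Section~\ref{sec:leaves} we shorten the pointers by a polynomial factor, which gives the exponent $\theta_d$ and passes the planar barrier. Section~\ref{sec:graphs} treats specific families.

\section{Labeling Semialgebraic Graphs via Hierarchical Partitions}\label{sec:basic}

Fix $d\ge2$ and a degree bound $\Delta$. Hidden constants may depend on $d$, $\Delta$, $s$ and $\varepsilon$. We write $[t]=\{1,\dots,t\}$. It is convenient to handle one polynomial at a time.

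\begin{definition}\label{def:labeling}
An \emph{instance of size $t$} consists of a polynomial $P$ of degree at most $\Delta$ on $\R^d\times\R^d$, a sequence $X=(x_1,\dots,x_t)$ of points of $\R^d$, and a finite set $Y\subset\R^d$, with $P(x_i,y)\ne0$ for all $i\in[t]$ and $y\in Y$. A \emph{$(U(t),V(t))$-labeling} assigns, in every such instance, at most $U(t)$ bits to each $x_i$ and at most $V(t)$ bits to each $y$, so that a decoder recovers $\sgn P(x_i,y)$ from the two labels. The decoder may depend on $t$, but not on $P$, $X$ or $Y$.
\end{definition}

The size of $Y$ is unrestricted. Repeating a point of $X$ shows that a labeling for size $t$ also serves all smaller sizes. In this section we prove the following two statements.

\begin{theorem}\label{thm:transfer}
Let $0<\gamma\le1$, and define $\theta$ by
\[
\frac1\theta=\frac1\gamma+\frac d{d-1}.
\]
Suppose that an $(O(t^{\gamma+\varepsilon}),O(\log t))$-labeling exists for every $\Delta$ and every $\varepsilon>0$. Then every semialgebraic family of dimension $d$ has adjacency labels of $O(n^{\theta+\varepsilon})$ bits, for every $\varepsilon>0$.
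\end{theorem}

\begin{theorem}\label{thm:basic}
There is an $(O(t\log t),O(\log t))$-labeling. Hence every semialgebraic family of dimension $d$ has adjacency labels of $O(n^{(d-1)/(2d-1)+\varepsilon})$ bits.
\end{theorem}

\paragraph*{Sign Patterns and Partitions}
We use three known facts.
\begin{enumerate}
\item[(F1)] Any $N\ge2$ polynomials of bounded degree in $m\ge1$ variables have at most $N^{O(m)}$ sign vectors in $\{-1,0,1\}^N$~\cite{Wa68,PR93}.
\item[(F2)] For any $m$ points in $\R^d$ and any $r>1$, there is a nonzero polynomial $g$ of degree $O(r^{1/d})$ such that each of the $O(r)$ connected components of $\{g\ne0\}$ contains at most $m/r$ of the points~\cite{GK15}.
\item[(F3)] The zero set of a nonzero polynomial of degree at most $\Delta$ meets at most $C_0r^{1-1/d}$ of those components, where $C_0=C_0(d,\Delta)$~\cite{BB12,AMS13}.
\end{enumerate}

\paragraph*{Idea}
We build a partition tree on $X$ as in~\cite{AMS13} and stop at leaves of $t$ points. The label of $y$ records how a range query for $P(\cdot,y)$ traverses the tree. Each $x$ lies in a single leaf, so it can afford a pointer that describes the whole leaf. A point $y$ visits many leaves, so it must describe its position relative to each of them in very few bits.

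\paragraph*{Splitting a Pointer}
The next lemma divides a sign vector into a long part, which does not depend on the query, and a short part. Its first step is the usual sample compression for halfspaces~\cite{LW86}.

\begin{lemma}\label{lem:table}
Fix a constant $c$. Let $Q_1,\dots,Q_N$ be polynomials of degree at most $c$ in $(z,v)\in\R^m\times\R^c$, with $N\ge2$ and $m\ge1$. There are strings $\alpha(z)$ of $O(m\log N)$ bits and $\beta(z,v)$ of $O(\log N)$ bits that together determine $\sgn Q_j(z,v)$ for all $j\in[N]$.
\end{lemma}

\begin{proof}
Write $Q_j(z,v)=\langle u_j(z),\psi(v)\rangle$, where $\psi(v)$ lists the $O(1)$ monomials in $v$ of degree at most $c$. Fix $(z,v)$. Put $\sigma_j=\sgn Q_j(z,v)$, and let $W$ be the span of the vectors $u_j=u_j(z)$. Consider the polyhedron of all $w\in W$ with
\[
\sigma_j\langle u_j,w\rangle\ge1\quad\text{if }\sigma_j\ne0,
\qquad
\langle u_j,w\rangle=0\quad\text{if }\sigma_j=0.
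\]
It contains a large multiple of the orthogonal projection of $\psi(v)$ onto $W$, and it contains no line. It therefore has a vertex $w$. So there is a set $I\subseteq[N]$ such that $(u_i)_{i\in I}$ is a basis of $W$ and $\langle u_i,w\rangle=\sigma_i$ for all $i\in I$. Let $\beta(z,v)=(I,\sigma_I)$. This takes $O(\log N)$ bits, as $|I|=O(1)$.

Let $G$ be the Gram matrix of this basis and let $g_j=(\langle u_j,u_i\rangle)_{i\in I}$. Then $\langle u_j,w\rangle=g_j^{\mathsf T}G^{-1}\sigma_I$ and $\det G>0$. Consequently
\[
\sigma_j=\sgn\bigl(g_j^{\mathsf T}\adj(G)\,\sigma_I\bigr),
\]
where the expression is zero if $I$ is empty. For each $j$ and each possible string $\beta$, the expression is a fixed polynomial of bounded degree in $z$ alone. There are $N^{O(1)}$ such polynomials, so by (F1) they have $N^{O(m)}$ sign vectors. Let $\alpha(z)$ be the position of the sign vector of $z$ in the list of all these vectors.
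\end{proof}

Apply the lemma with $z$ consisting of $x_1,\dots,x_t$ and the coefficients of $P$, with $v=y$, and with $Q_i(z,v)=P(x_i,y)$. Give $x_i$ the label $(i,\alpha(z))$ and give $y$ the label $\beta(z,y)$. This proves the first claim of Theorem~\ref{thm:basic}. The second is the case $\gamma=1$ of Theorem~\ref{thm:transfer}, which we now prove.

\paragraph*{Encoding}
The sign of $P_i$ is determined by the two tests $P_i>0$ and $-P_i>0$. On finitely many pairs of points, a test $P>0$ is equivalent to $P-\delta>0$ for all small $\delta>0$, and $P-\delta$ vanishes on none of the pairs. An $n$-vertex graph thus gives $2s$ instances of size $n$. Each vertex concatenates its two labels from every instance, together with the constant-size truth table of adjacency. It therefore suffices to label one instance of size $n$ with $O(n^{\theta+\varepsilon})$ bits on both sides.

Perturb $X$, without changing any sign, so that its coordinates are algebraically independent over $\mathbb Q$. Then a nonzero polynomial of degree $D$ vanishes on fewer than $\binom{D+d}{d}$ points of $X$, because the interpolation determinants are nonzero.

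Let $t=\lceil n^{\theta/\gamma}\rceil$, and choose a constant $r\ge2$ with $C_0\le r^{\varepsilon}$. The root of the tree holds $X$. A node with more than $t$ points is split by (F2). It gets one child for each component that contains some of its points, and one single-point child for each of its points on $\{g=0\}$. Every node has $O(1)$ children, and the depth is at most $\lceil\log_r(n/t)\rceil$. We give the nodes names of $O(\log n)$ bits. At each leaf we apply the assumed labeling, for size $t$, to the points of that leaf and the set $Y$.

Call a node \emph{mixed} for $y$ if $P(\cdot,y)$ takes both signs on its points. The labels are as follows.
\begin{itemize}
\item The label of $x$ lists the nodes on the path from the root to its leaf, and contains its label for that leaf.
\item The label of $y$ lists every unmixed node that is the root or has a mixed parent, with the sign of $P(\cdot,y)$ on that node. It also lists every mixed leaf, with the label of $y$ for that leaf.
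\end{itemize}

\paragraph*{Space Complexity}
The label of $x$ has $O(t^{\gamma+\varepsilon}+\log^2n)=O(n^{\theta+\varepsilon})$ bits. The parent of a mixed node is mixed. A mixed child comes from a component that meets the zero set of $P(\cdot,y)$, so by (F3) a node has at most $r^{1-1/d+\varepsilon}$ mixed children. The number of mixed nodes is therefore
\[
O\bigl((n/t)^{1-1/d+\varepsilon}\bigr)=O(n^{\theta+\varepsilon}),
\]
where we used $(1-\theta/\gamma)(1-1/d)=\theta$. Each mixed node accounts for $O(\log n)$ bits in the label of $y$. Decreasing $\varepsilon$ absorbs this logarithm.

\paragraph*{Correctness}
If the leaf of $x$ is mixed for $y$, the two labels for that leaf give the sign. Otherwise the first unmixed node on the path of $x$ appears in the label of $y$, together with the sign. This proves Theorems~\ref{thm:transfer} and~\ref{thm:basic}.

\section{Sublinear Labels at the Leaves}\label{sec:leaves}

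For $d=2$, Theorem~\ref{thm:basic} only recovers the exponent $1/3$. To go further, a point must store polynomially less than a description of its whole leaf.

\begin{theorem}\label{thm:leaf}
Let $\gamma_d=(d^2-1)/(d^2+d-1)$. For every $\varepsilon>0$ there is an $(O(t^{\gamma_d+\varepsilon}),O(\log t))$-labeling.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $\varepsilon>0$, every semialgebraic family of dimension $d$ has adjacency labels of $O(n^{\theta_d+\varepsilon})$ bits.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:transfer} and~\ref{thm:leaf}, because
\[
\frac1{\gamma_d}+\frac d{d-1}=\frac{(d^2+d-1)+(d^2+d)}{d^2-1}=\frac1{\theta_d}.
\]
The rest of the section proves Theorem~\ref{thm:leaf}. We assume that $t$ is large, since otherwise $y$ can store all $t$ signs.

\paragraph*{Idea}
Think of $X$ as points and of $Y$ as lines, and ignore logarithms. Each line can be moved until it is determined by two points of $X$. Sample the points at rate $1/h$. Replace each point $x$ by a substitute, constructed from the sample, that agrees with $x$ on all lines determined by two sample points.

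The substitute may be wrong on other lines, but its errors are structured. Apart from about $h^2$ of them, they are on lines defined by one of about $h$ special points. For each special point, $x$ stores another substitute, which may use that point as well. At a cost of about $h^2$ bits, the pointer of Lemma~\ref{lem:table} now has to describe only $t/h$ points.

The substitutes are exact functions of the sample, so the process can be repeated without any loss of precision. We move each line until it is determined by two substitutes, hence by eight sample points, and we sample again. With a budget of $K$ bits, successive rounds shrink the sample by factors $K^{1/2},K^{1/8},K^{1/32},\dots$, whose product is $K^{2/3}$. Balancing $K$ against $t/K^{2/3}$ gives $K=t^{3/5}$.

\paragraph*{Snapping}
We first show how to move a point until at most $d$ constraints determine it. This is a form of the critical point method~\cite{BPR06}. We use the following standard properties of semialgebraic sets~\cite{BPR06,vdD98}. They are closed under first-order definitions (Tarski--Seidenberg). The finite members of a semialgebraic family have bounded size. An infinite semialgebraic set contains a semialgebraic arc. A semialgebraic function of one variable is piecewise constant or strictly monotone. A polynomial used as an argument of a map stands for its vector of coefficients.

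\begin{lemma}\label{lem:snap}
There are an integer $C$ and a finite set $\Phi$ of semialgebraic maps into $\R^d$, depending only on $d$ and $\Delta$, with the following property. Let $q_1,\dots,q_N$ be polynomials of degree at most $\Delta$ on $\R^d$, and let $Z\subset\R^d$ be finite. For every sufficiently small $\eta>0$ there are integers $c_1,\dots,c_N\in[CN^{d+1}]$ such that, for all $z\in Z$ and $I\subseteq[N]$, some point
\[
z^*=\varphi(q_{i_1},c_{i_1}\eta,\dots,q_{i_j},c_{i_j}\eta),
\qquad \varphi\in\Phi,\quad 0\le j\le d,\quad i_1,\dots,i_j\in I,
\]
satisfies $\sgn q_i(z^*)=\sgn q_i(z)$ for every $i\in I$ with $q_i(z)\ne0$.
\end{lemma}

We call $z^*$ a \emph{snap} of $z$ against the polynomials $q_i$, $i\in I$. The integers $c_i$ depend on neither $z$ nor $I$.

\begin{proof}
Let $M=CN^{d+1}$, and let $\eta$ be so small that $M\eta\le|q_i(z)|$ whenever $z\in Z$ and $q_i(z)\ne0$. Put
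\[
V_i=\{w\in\R^d: q_i(w)^2=(c_i\eta)^2\}.
\]
We choose the $c_i$ so that no $d+1$ of the sets $V_i$ share a point. Any $d+1$ of the polynomials $q_i^2$ satisfy a nonzero polynomial relation of bounded degree. Indeed, there are $\Theta(D^{d+1})$ monomials of degree at most $D$ in them, and these lie in a space of dimension $O(D^d)$. If the corresponding sets $V_i$ share a point, the numbers $(c_i\eta)^2$ satisfy the same relation. For independent uniform $c_i\in[M]$, this has probability $O(1/M)$ by the Schwartz--Zippel lemma. For large $C$, a union bound over the at most $N^{d+1}$ index sets gives the desired choice.

Order $\R^d$ lexicographically by the key $(\|w\|^2,w_1,\dots,w_d)$. By compactness, every nonempty closed set has a least point. Given $z$ and $I$, discard the indices with $q_i(z)=0$, and let $z^*$ be the least point of
\[
\Omega=\{w:\ \sgn(q_i(z))\,q_i(w)\ge c_i\eta\ \text{ for all } i\in I\}.
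\]
This set is closed and contains $z$, and all its points have the required signs. Let $J\subseteq I$ index the constraints that are tight at $z^*$. Then $|J|\le d$. Put $V_J=\bigcap_{i\in J}V_i$, with $V_\emptyset=\R^d$. Near $z^*$, the set $V_J$ is contained in $\Omega$. So $z^*$ is a \emph{local minimum} of $V_J$: it is the least point of $V_J$ in some neighborhood of itself.

The set of local minima of $V_J$ is first-order definable from $(q_i,c_i\eta)_{i\in J}$. We claim that it is finite. Otherwise it contains an arc. On some open subarc, each coordinate of the key is constant or strictly monotone, and not all are constant. The order is then strictly monotone along the subarc, so none of its points is a local minimum, a contradiction.

Hence the number of local minima is bounded by a constant. For each $j\le d$ and each $l$ up to that constant, put in $\Phi$ the map that takes $j$ polynomials with their thresholds and returns the $l$-th local minimum, or the origin if there is none.
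\end{proof}

\paragraph*{Covering the Errors}
Let $\mathcal H$ be a family of sets. An \emph{$h$-cover} of $\mathcal H$ is a family $\mathcal C$ of nonempty sets such that
\begin{itemize}
\item every member of $\mathcal H$ contains a member of $\mathcal C$,
\item every member of $\mathcal C$ is contained in a member of $\mathcal H$, and
\item $\mathcal C$ has at most $h^j$ members of size $j$, for each $j$.
\end{itemize}
A \emph{$p$-sample} of a set keeps each element independently with probability $p$. The proof of the next lemma is a sunflower-plucking argument in the manner of Rossman~\cite{Ro14}.

\begin{lemma}\label{lem:cover}
Fix a constant $k$. Let $\mathcal H$ be a family of subsets of $F\subseteq[t]$, each of size at most $k$. Let $F'$ be a $p$-sample of $F$, and let $h=\lceil p^{-1}\log^2t\rceil$. If $\mathcal H$ has no $h$-cover, then $F'$ contains a member of $\mathcal H$ with probability $1-\exp(-\Omega(\log^2t))$.
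\end{lemma}

\begin{proof}
We run a process that does not depend on $F'$. Start with $\mathcal C=\mathcal H$. As long as $\emptyset\notin\mathcal C$ and $\mathcal C$ has more than $h^j$ members of some size $j\ge1$, perform the following step.

Choose an inclusion-maximal set $U$ with $|U|<j$ that lies in more than $h^{j-|U|}$ members of size $j$. One exists, since the empty set qualifies. Put $i=j-|U|$. Select exactly $h^i$ of those members, and call their differences with $U$ the \emph{petals}. Every nonempty set $W$ with $|W|\le i$ lies in at most $h^{i-|W|}$ petals. For $|W|<i$ this follows from the maximality of $U$, and for $|W|=i$ it holds because the petals are distinct. Replace the selected members by $U$.

Each step decreases the sum of the sizes of the members of $\mathcal C$, so there are $t^{O(1)}$ steps. Each step preserves the first two properties of a cover. Since $\mathcal H$ has no $h$-cover, the process ends with $\emptyset\in\mathcal C$.

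Say that a step \emph{fails} if $F'$ contains none of its petals. By Janson's inequality~\cite[Theorem 2.14]{JLR00}, this has probability at most $\exp(-\mu^2/(2\Lambda))$. Here $\mu=(hp)^i$ is the expected number of petals in $F'$, and $\Lambda$ is the expected number of ordered pairs of intersecting petals in $F'$, equal pairs included. Group the pairs by their first petal and their intersection. Since $hp\ge1$,
\[
\Lambda\le h^i\sum_{l=1}^{i}\binom il h^{i-l}p^{2i-l}\le\frac{2^i\mu^2}{hp}.
\]
So a step fails with probability at most $\exp(-2^{-k-1}\log^2t)$, and with the stated probability no step fails.

Suppose that a step does not fail and that $F'$ contains a member of $\mathcal C$ after the step. Then $F'$ contained a member before the step: if the member is $U$, add to it a petal contained in $F'$. The final family has the member $\emptyset\subseteq F'$. Going backwards through the steps, $F'$ contains a member of $\mathcal H$.
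\end{proof}

\paragraph*{Recipes}
Fix an instance of size $t$ and a constant number $L$ of rounds. During the construction we choose positive reals $\eta_1,\dots,\eta_{2L+1}$. We describe the points that we construct by expressions called \emph{recipes}.

A recipe of depth $0$ is an index $i\in[t]$, and its value is $x_i$. Let $N_m$ be the number of recipes of depth $m$. For $1\le m\le 2L+1$, a recipe of depth $m$ consists of $j\le d$ recipes $\rho_1,\dots,\rho_j$ of depth $m-1$, integers $c_1,\dots,c_j\in[CN_{m-1}^{d+1}]$, and a map $\varphi\in\Phi$ with the matching number of arguments. Its value is
\[
\varphi(q_1,c_1\eta_m,\dots,q_j,c_j\eta_m),
\qquad
q_l=\begin{cases}P(\rho_l,\cdot)&\text{if $m$ is odd,}\\ P(\cdot,\rho_l)&\text{if $m$ is even.}\end{cases}
\]
Here and below, a recipe inside $P$ stands for its value. Recipes of even depth will replace points of $X$, and those of odd depth will replace points of $Y$. By Lemma~\ref{lem:snap}, a snap against polynomials given by recipes of depth $m-1$ is the value of a recipe of depth $m$, provided $\eta_m$ is small enough.

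The \emph{support} $\supp\rho\subseteq[t]$ is the set of depth-$0$ recipes occurring in $\rho$. By induction on the depth, supports have size $O(1)$ and $N_m=t^{O(1)}$. A recipe can therefore be written with $O(\log t)$ bits. It contains no real numbers.

\paragraph*{One Round}
We construct samples $[t]=F_0\supseteq F_1\supseteq\dots\supseteq F_L$. A \emph{subproblem of level $\ell$} is a tuple $(S,k,A,B)$. The \emph{context} $S\subseteq[t]$ has size $O(1)$, and the \emph{width} $k\ge0$ is a bounded integer. The sets $A$ and $B$ consist of recipes of depths $2\ell$ and $2\ell+1$, respectively, all with supports in $S\cup F_\ell$. We require that for every $b\in B$ the set
\[
E(b)=\supp b\setminus S
\]
has at most $k$ elements.

Level $0$ has a single subproblem $(\emptyset,d,[t],B)$. Its set $B$ consists of a snap $y^*$ of each $y\in Y$ against all the polynomials $P(x_i,\cdot)$. This step fixes $\eta_1$, and it gives $\sgn P(x_i,y^*)=\sgn P(x_i,y)$ for all $i$.

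\begin{lemma}\label{lem:round}
Let $\ell<L$. Suppose that $F_\ell$, the reals $\eta_1,\dots,\eta_{2\ell+1}$, and $t^{O(1)}$ subproblems of level $\ell$ are fixed. Let $F_{\ell+1}$ be a $p$-sample of $F_\ell$, and let $h=\lceil p^{-1}\log^2t\rceil$. With probability $1-o(1)$, we can choose $\eta_{2\ell+2}$ and $\eta_{2\ell+3}$ so that each of the given subproblems $(S,k,A,B)$ has children
\[
\bigl(S\cup T,\ d^2(k-|T|),\ A_T,\ B_T\bigr),\qquad T\subseteq F_\ell,\quad |T|\le k,
\]
which are subproblems of level $\ell+1$ with the following properties.
\begin{enumerate}
\item[(i)] Each $a\in A$ has a family $\mathcal T(a)$ of such sets $T$, and a recipe $a_T\in A_T$ for each $T\in\mathcal T(a)$. The family contains $\emptyset$ and has at most $(2h)^j$ members of size $j$.
\item[(ii)] Each $b\in B$ has a recipe $b_T\in B_T$ for each $T\subseteq E(b)$.
\item[(iii)] If $P(a,b)\ne0$, and $T$ is inclusion-maximal among the members of $\mathcal T(a)$ contained in $E(b)$, then $\sgn P(a_T,b_T)=\sgn P(a,b)$.
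\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Before sampling.} In each subproblem, apply Lemma~\ref{lem:snap} to the polynomials $P(\cdot,b)$, $b\in B$, with $Z$ the set of values of $A$. One sufficiently small $\eta_{2\ell+2}$ serves all subproblems. Now every recipe $a^*$ of depth $2\ell+2$ has a value that does not depend on $F_{\ell+1}$. For each such $a^*$, each $a\in A$ and each $T$, define
\[
\mathcal H(a,T,a^*)=\bigl\{E(b)\setminus T:\ b\in B,\ T\subseteq E(b),\ P(a,b)\ne0,\ \sgn P(a^*,b)\ne\sgn P(a,b)\bigr\}.
\]
Over all subproblems there are $t^{O(1)}$ such families. By Lemma~\ref{lem:cover} and a union bound, with probability $1-o(1)$ each of them either has an $h$-cover or has a member contained in $F_{\ell+1}$. Assume that this happens.

\emph{Replacing $A$.} For each $a\in A$ and each $T$, let $a_T$ be a snap of $a$ against the polynomials
\[
P(\cdot,b),\qquad b\in B,\quad T\subseteq E(b)\subseteq T\cup F_{\ell+1}.
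\]
Put $A_T=\{a_T:a\in A\}$. The recipe $a_T$ uses at most $d$ of these recipes $b$. Hence its support has at most $d(k-|T|)$ elements outside $S\cup T$, and they all lie in $F_{\ell+1}$.

By the choice of $a_T$, no member of $\mathcal H(a,T,a_T)$ is contained in $F_{\ell+1}$. This family therefore has an $h$-cover $\mathcal C(a,T)$. The members of the cover are nonempty, are disjoint from $T$, and have size at most $k-|T|$. Let $\mathcal T(a)$ be the smallest family that contains $\emptyset$ and, whenever it contains $T$, also contains $T\cup U$ for all $U\in\mathcal C(a,T)$.

A member of size $j$ is reached from $\emptyset$ by adding sets of positive sizes $j_1,j_2,\dots$ that sum to $j$. There are at most $2^j$ such sequences of sizes, and each yields at most $h^{j_1}h^{j_2}\cdots=h^j$ members. This proves (i).

\emph{Replacing $B$.} For $b\in B$ and $T\subseteq E(b)$, let $b_T$ be a snap of $b$ against all polynomials $P(a',\cdot)$ with $a'\in A_T$. Let $B_T$ be the set of these recipes. One sufficiently small $\eta_{2\ell+3}$ serves all these applications of Lemma~\ref{lem:snap}. The recipe $b_T$ uses at most $d$ members of $A_T$. So its support has at most $d^2(k-|T|)$ elements outside $S\cup T$, all in $F_{\ell+1}$. The children are therefore subproblems of level $\ell+1$, and (ii) holds.

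\emph{Signs.} Let $a$, $b$ and $T$ be as in (iii). If $\sgn P(a_T,b)\ne\sgn P(a,b)$, then $E(b)\setminus T$ belongs to $\mathcal H(a,T,a_T)$, so it contains some $U\in\mathcal C(a,T)$. Then $T\cup U$ is a larger member of $\mathcal T(a)$ inside $E(b)$, contrary to the choice of $T$. Hence $\sgn P(a_T,b)=\sgn P(a,b)\ne0$. Snapping $b$ to $b_T$ preserves this nonzero sign.
\end{proof}

\paragraph*{Encoding}
Put
\[
K=t^{\gamma_d},\qquad k_\ell=d^{2\ell+1},\qquad p_\ell=K^{-1/k_\ell}.
\]
Apply Lemma~\ref{lem:round} for $\ell=0,\dots,L-1$ with $p=p_\ell$. Every level has $t^{O(1)}$ subproblems, and all rounds succeed with probability $1-o(1)$. Widths at level $\ell$ are at most $k_\ell$, so all contexts have size at most $\kappa=k_0+\dots+k_{L-1}$.

Each $x_i$ stores a tree of recipes of height $L$. Its root is the recipe $i$. A node $a$ of level less than $L$ has a child $a_T$ for each $T\in\mathcal T(a)$, and the edge to that child is marked with $T$. Each $y$ stores a similar tree. Its root is $y^*$, and a node $b$ has a child $b_T$ for each $T\subseteq E(b)$. In both trees, the marks on the path to a node identify the subproblem in which it is considered, and their union is the context.

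It remains to evaluate signs at level $L$. Let $z$ be the real vector consisting of the coefficients of $P$, the numbers $\eta_1,\dots,\eta_{2L+1}$, and the points $x_i$ with $i\in F_L$ in order of index. For a context $S$, let $v_S\in\R^{d\kappa}$ list the points $x_i$ with $i\in S$ in order of index, padded with zeros.

A \emph{template} is a pair of recipes of depths $2L$ and $2L+1$ in which every depth-$0$ index has been replaced by a reference, either to one of the points of $z$ or to one of the $\kappa$ points of a variable $v\in\R^{d\kappa}$. There are $t^{O(1)}$ templates. The value of $P$ on a template is a semialgebraic function of $O(1)$ coordinates of $(z,v)$ and of the $O(1)$ integers in the template. Only $O(1)$ such functions occur, because $\Phi$ is finite and the depth is bounded.

By Tarski--Seidenberg, the sign of each of these functions is determined by the signs of $O(1)$ fixed polynomials in its arguments. Substituting the integers gives a list of $t^{O(1)}$ polynomials of bounded degree in $(z,v)$, whose signs determine the sign of $P$ on every template. The list depends on the instance only through $t$ and $|F_L|$. We apply Lemma~\ref{lem:table} to it and complete the labels:
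\begin{itemize}
\item the label of $x_i$ consists of its tree, the set $F_L$, and $\alpha(z)$;
\item the label of $y$ consists of its tree and, for each leaf of that tree, the string $\beta(z,v_S)$, where $S$ is the context of the leaf.
\end{itemize}

\paragraph*{Space Complexity}
The tree of $y$ has $O(1)$ nodes, so the label of $y$ has $O(\log t)$ bits. Below, $\widetilde O$ hides factors $\log^{O(1)}t$.

\begin{lemma}\label{lem:size}
The tree of each $x_i$ has $\widetilde O(K)$ nodes.
\end{lemma}

\begin{proof}
We show by downward induction on $\ell$ that a node in a subproblem of level $\ell$ and width $k$ has a subtree of size $\widetilde O(K^{k/k_\ell})$. For $\ell=L$ the subtree is a single node. For $\ell<L$, Lemma~\ref{lem:round} gives $\widetilde O(K^{j/k_\ell})$ children with $|T|=j$, each in a subproblem of width $d^2(k-j)$. Since $k_{\ell+1}=d^2k_\ell$, the subtree has size at most
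\[
1+\sum_{j=0}^{k}\widetilde O\bigl(K^{j/k_\ell}\bigr)\cdot\widetilde O\bigl(K^{d^2(k-j)/k_{\ell+1}}\bigr)
=\widetilde O\bigl(K^{k/k_\ell}\bigr).
\]
At the root we have $k=k_0=d$.
\end{proof}

To bound the last sample, note that
\[
\sum_{\ell=0}^{L-1}\frac1{k_\ell}=\frac{d}{d^2-1}\bigl(1-d^{-2L}\bigr)
\qquad\text{and}\qquad
t=K^{1+d/(d^2-1)}.
\]
The expected size of $F_L$ is therefore
\[
t\prod_{\ell=0}^{L-1}p_\ell=K^{1+d^{1-2L}/(d^2-1)},
\]
which is at most $Kt^{\varepsilon/2}$ for a large enough constant $L$. By Markov's inequality, $|F_L|\le2Kt^{\varepsilon/2}$ with probability at least $1/2$. Fix an outcome in which this holds and all rounds succeed. The set $F_L$ and the string $\alpha(z)$ take $O((|F_L|+1)\log t)$ bits, and each tree node with its mark takes $O(\log t)$ bits. So the label of $x_i$ has $\widetilde O(Kt^{\varepsilon/2})=O(t^{\gamma_d+\varepsilon})$ bits.

\paragraph*{Correctness}
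The decoder descends the trees of $x_i$ and $y$ together. It maintains nodes $a$ and $b$ in the same subproblem with
\[
\sgn P(a,b)=\sgn P(x_i,y)\ne0.
\]
This holds at the roots. At a level below $L$, the decoder reads $\mathcal T(a)$ from the first label and computes $E(b)$ from the second. It picks a maximal member $T$ of $\mathcal T(a)$ inside $E(b)$, which exists since $\emptyset\in\mathcal T(a)$. It then follows the edge marked $T$ in both trees. Lemma~\ref{lem:round}(iii) preserves the invariant.

At level $L$, the supports of $a$ and $b$ lie in $S\cup F_L$, and the decoder knows both $S$ and $F_L$. It can therefore write $(a,b)$ as a template evaluated at $(z,v_S)$. The strings $\alpha(z)$ and $\beta(z,v_S)$ give the sign of $P$ on this template, which is $\sgn P(x_i,y)$. This proves Theorems~\ref{thm:leaf} and~\ref{thm:main}.

\section{Labels for Geometric Families}\label{sec:graphs}

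Recall that a matrix with entries $\pm1$ has \emph{sign-rank} at most $k$ if its entries are the signs of a real matrix of rank at most $k$. We regard it as a bipartite graph on its rows and columns.

\begin{theorem}\label{thm:families}
For every $\varepsilon>0$:
\begin{enumerate}
\item[(a)] unit disk graphs, segment intersection graphs in the plane, and bipartite graphs of sign-rank at most three have adjacency labels of $O(n^{3/11+\varepsilon})$ bits;
\item[(b)] disk graphs and unit ball graphs in $\R^3$ have adjacency labels of $O(n^{8/23+\varepsilon})$ bits;
\item[(c)] for $d\ge2$, unit ball graphs in $\R^d$, ball graphs in $\R^{d-1}$, and bipartite graphs of sign-rank at most $d+1$ have adjacency labels of $O(n^{\theta_d+\varepsilon})$ bits.
\end{enumerate}
\end{theorem}

Since $\theta_2=3/11$ and $\theta_3=8/23$, Theorem~\ref{thm:main} reduces the proof to checking dimensions.

\paragraph*{Balls}
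Balls with centers $c,c'$ and radii $\rho,\rho'$ meet exactly when $(\rho+\rho')^2-\|c-c'\|^2\ge0$. This test uses $d$ parameters per vertex for unit balls in $\R^d$, and also for arbitrary balls in $\R^{d-1}$.

\paragraph*{Segments}
Rotate the plane so that no segment is vertical. Two segments on distinct lines meet exactly when neither has both endpoints strictly on one side of the other's line. Two segments on a common line meet exactly when their horizontal projections overlap. Both the case distinction and the answer follow from comparisons of abscissas and from tests of an endpoint against a line, given by its slope and intercept. Each test uses at most two parameters of each segment, so the dimension is two.

\paragraph*{Sign-Rank}
Write the entries as $\sgn\langle u,v\rangle$ with $u,v\in\R^{d+1}$. After a small perturbation, all last coordinates are nonzero. Write $u=\lambda(x,1)$ and $v=\lambda'(y,1)$ with $x,y\in\R^d$. The entry is the product of the signs of $\lambda\lambda'$ and $\langle x,y\rangle+1$. Further tests with one parameter per vertex distinguish rows from columns. So the dimension is $d$, and Theorem~\ref{thm:families} follows.

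\section{Conclusion}

For order types, the encoding of~\cite{CCILO18} shows that realizability saves a nearly logarithmic factor over the abstract case. For labels the saving is polynomial. Theorem~\ref{thm:families} and the count of Fox, Pach and Suk give the following separation.

\begin{theorem}
For every $\varepsilon>0$, some graph on $2^{O(n^{3/11+\varepsilon})}$ vertices contains every intersection graph of $n$ segments as an induced subgraph. Any graph that does so for all intersection graphs of $n$ $x$-monotone pseudo-segments has $2^{\Omega(n^{1/3})}$ vertices.
\end{theorem}

\begin{proof}
Append the vertex number to each label of Theorem~\ref{thm:families}, so that the labels in a graph are distinct. Take all strings up to this length as vertices, and join two of them if the decoder reports adjacency in both orders. For the second claim, a graph on $M$ vertices has at most $M^n$ labeled induced subgraphs on $n$ vertices, while there are $2^{\Omega(n^{4/3})}$ graphs to represent~\cite{FPS24}.
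\end{proof}

The optimal label length for semialgebraic graphs remains undetermined, and we know of no polynomial lower bound. By Theorem~\ref{thm:transfer}, any improvement of the exponent in Theorem~\ref{thm:leaf} would shorten the labels further. In the plane, for instance, lowering $3/5$ to $1/2$ would give labels of $O(n^{1/4+\varepsilon})$ bits. It also remains to decide whether an exponent below $1/3$ can be achieved with a decoder that runs in time polynomial in the label length.

\end{document}
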